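# The functional quantum Itô formula for unbounded non-adapted processes, and its optimal class of functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belavkin proved a non-adapted functional Itô formula for analytic functions of kernel operators on Fock space. We prove it for unbounded self-adjoint processes with bounded off-diagonal germs, without kernels, adaptedness or analyticity. In particular it holds for every essentially self-adjoint quantum semimartingale. For bounded processes we determine exactly which functions are admissible. This class contains functions that are not $C^2$, and it omits the generic $C^2$ function. We also construct a symmetric quantum martingale with bounded integrand that has no self-adjoint extension.

## 1. Introduction

Belavkin [1] attaches to an operator process $X_t$ two triangular operator matrices, its left and right germs $\mathbf X^-$ and $\mathbf X^+$ (his $\mathbf T$ and $\mathbf G$). The increment $X_t-X_0$ is the quantum stochastic integral $i_0^t(\mathbf X^+-\mathbf X^-)$. His non-adapted Itô formula [1, Theorem 5] says that germs multiply, and he deduces
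$$f(X_t)-f(X_0)=i_0^t\big(f(\mathbf X^+)-f(\mathbf X^-)\big).\tag{1}$$
There $X$ must be given by relatively bounded integral kernels, and $f$ must be analytic, with polynomial approximations converging in the kernel norm.

**Previous results.** The strongest ones I know are the following.

* *Non-adapted processes.* Product formulas are developed further in [2, 3]. I know no version of (1) for non-analytic $f$ in the noncommutative case.
* *Bounded adapted processes.* Attal showed that regular quantum semimartingales form an algebra [4]. Vincent-Smith [5] proved (1) for the self-adjoint ones and $f\in C^{2+}=\{f\in L^1:p^2\hat f\in L^1\}$.
* *Unbounded adapted processes.* Vincent-Smith [6] proved (1) for $f\in C^{2+}$ under an analytic-vector condition on a scalar "control matrix". He also treated classical Brownian martingales with bounded integrands, and regular perturbations of these classes. See [7] for another partial result and [8] for further self-adjoint examples.
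* *Tracial probability spaces.* In this different setting, Itô formulas hold for a class $NC^2\subset C^2$ containing the Besov space $B^2_{\infty,1}$ [9, 10].

All these conditions on $f$ are only sufficient.

**What is new.**

* Theorem A is a non-adapted product formula that needs no kernels.
* Theorem B proves (1) for unbounded non-adapted self-adjoint processes. In the adapted case it removes every extra hypothesis of [6].
* Theorem C gives a necessary and sufficient condition on $f$.
* Theorem D shows that self-adjointness does not follow from symmetry.

We assume throughout that the off-diagonal entries of the germs are bounded operators, as they are for quantum semimartingales. Belavkin's formula for kernels also allows unbounded off-diagonal entries, and we do not treat that case.

## 2. Definitions and results

### Paths

Let $\mathfrak h,\mathsf k$ be nonzero separable Hilbert spaces, and let
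$$\mathcal H=\mathfrak h\otimes\Gamma(L^2([0,1];\mathsf k))=\bigoplus_n\mathcal H_n .$$
Vectors in $\mathcal H_n$ are square integrable functions of $n$-point sets $\sigma\subset[0,1]$. Put $\mathcal K=\mathsf k\otimes\mathcal H$, graded by $\mathcal K_n=\mathsf k\otimes\mathcal H_{n-1}$. *Finite-particle* means having finitely many nonzero components. Let $\mathcal D\subset\mathcal H$ be the finite-particle subspace.

The gradient is $(\nabla_sh)(\sigma)=h(\sigma\cup s)$. The standard identity
$$\int\sum_{s\in\sigma}\phi(s,\sigma\setminus s)\,d\sigma=\iint\phi(s,\sigma)\,ds\,d\sigma\tag{2}$$
shows that $\nabla:\mathcal H_n\to L^2([0,1];\mathcal K_n)$ satisfies $\|\nabla h\|_2^2=n\|h\|^2$.

An *$n$-particle path* is a function
$$\xi_t(\sigma)=\xi_0(\sigma)+\int_0^ta_s(\sigma)\,ds+\sum_{s\in\sigma,\ s<t}u_s(\sigma\setminus s),\tag{3}$$
where $\xi_0\in\mathcal H_n$, $a\in L^1(\mathcal H_n)$ and $u\in L^2(\mathcal K_n)$. Equivalently,
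$$\langle g,\xi_t-\xi_0\rangle=\int_0^t\big(\langle g,a_s\rangle+\langle\nabla_sg,u_s\rangle\big)ds\qquad(g\in\mathcal H_n).$$
Its *traces* are the one-sided limits $\xi^\pm_s(\sigma)=\xi_{s\pm}(\sigma\cup s)$. Thus $\xi^+-\xi^-=u$.

### Itô processes

Consider upper triangular matrices on $\mathcal H\oplus\mathcal K\oplus\mathcal H$:
$$\mathbf D=\begin{pmatrix}0&F&H\\0&E&G\\0&0&0\end{pmatrix},\qquad
\mathbf X^\pm_s=\begin{pmatrix}X_s&F^\pm_s&H^\pm_s\\0&Y^\pm_s&G^\pm_s\\0&0&X_s\end{pmatrix}.$$
The involution $\dagger$ takes adjoints of the entries and reflects them in the antidiagonal. Belavkin's integral is the form on $\mathcal D$ given by
$$\langle g,i_0^t(\mathbf D)h\rangle=\int_0^t\big(\langle g,H_sh+F_s\nabla_sh\rangle+\langle\nabla_sg,G_sh+E_s\nabla_sh\rangle\big)ds .$$

**Definition.** A family $(X_t)_{0\le t\le1}$ is an *Itô process with germs* $\mathbf X^\pm$ if the following hold.

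* **(I1)** All entries are strongly measurable. The operators $X_t,Y_s^\pm$ and their adjoints are defined on finite-particle vectors, and are bounded on each $n$-particle subspace uniformly in time. The other entries are bounded operators, with $\|F^\pm\|,\|G^\pm\|\in L^2$ and $\|H^\pm\|\in L^1$.
* **(I2)** $X_t-X_0=i_0^t(\mathbf X^+-\mathbf X^-)$.
* **(I3)** For $h\in\mathcal D$,
$$(Xh)^-_s=G^-_sh+Y^-_s\nabla_sh,\qquad (X^*h)^-_s=F^{-*}_sh+Y^{-*}_s\nabla_sh.$$

By (I2), each component of $X_th$ or $X_t^*h$ is a path, so the traces in (I3) make sense componentwise. Condition (I3) is the relation that Belavkin derives for the germs of kernel operators.

We call $X$ *bounded* if $X_t$ and $Y^\pm_s$ are uniformly bounded. We call it *self-adjoint* if $(\mathbf X^\pm)^\dagger=\mathbf X^\pm$ and if $X_0$, and $X_s,Y_s^\pm$ for almost every $s$, are essentially self-adjoint on finite-particle vectors. Closures are denoted by the same letters.

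A *quantum semimartingale* is a process $M_t=M_0\otimes1+i_0^t(\mathbf D)$, where $M_0\in B(\mathfrak h)$ and $\mathbf D$ is adapted, with $\|E\|\in L^\infty$, $\|F\|,\|G\|\in L^2$ and $\|H\|\in L^1$. It is *regular* if $\sup_t\|M_t\|<\infty$. By Lemma 3 below, every quantum semimartingale is an Itô process.

Time reversals of quantum semimartingales are Itô processes too, with the two germs exchanged. So is a constant field operator $a(\varphi)+a^\dagger(\varphi)$, with $G_s^\pm h=\varphi(s)\otimes h$. Adding a field operator to regular self-adjoint forward and backward semimartingales gives unbounded non-adapted self-adjoint examples.

### The class of functions

Call a function of two or three real variables *factorable* if it has the form
$$\phi(x,y)=\alpha(x)^*\gamma(y)\quad\text{or}\quad\phi(x,y,z)=\alpha(x)^*\beta(y)\gamma(z),$$
where $\alpha,\gamma:\mathbb R\to\ell^2$ and $\beta:\mathbb R\to B(\ell^2)$ are bounded and have continuous entries. Let $\|\phi\|_\otimes$ be the infimum of the product of their supremum norms.

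Let $\mathcal M$ consist of the bounded continuous $f$ whose divided differences $f^{[1]},f^{[2]}$ extend from distinct points to factorable functions. Put
$$\|f\|_{\mathcal M}=\|f\|_\infty+\|f^{[1]}\|_\otimes+\|f^{[2]}\|_\otimes.$$
Write $f\in\mathcal M_{\rm loc}$ if on each compact interval $f$ agrees with a member of $\mathcal M$. A Haagerup tensor condition of this kind on $f^{[2]}$ appears, for another purpose, in [11].

For self-adjoint $S_i$ and bounded $B,B'$, the usual operator integrals are
$$T_\phi^{S_0,S_1}(B)=\alpha(S_0)^*(1\otimes B)\gamma(S_1),$$
$$T_\phi^{S_0,S_1,S_2}(B,B')=\alpha(S_0)^*(1\otimes B)\beta(S_1)(1\otimes B')\gamma(S_2).$$
Let $\mathbf S$ be triangular, with self-adjoint diagonal $S_0,S_1,S_2$ and bounded off-diagonal entries $F,G,H$. For $f\in\mathcal M$ define
$$f(\mathbf S)=\begin{pmatrix}f(S_0)&T^{S_0,S_1}_{f^{[1]}}(F)&T^{S_0,S_2}_{f^{[1]}}(H)+T^{S_0,S_1,S_2}_{f^{[2]}}(F,G)\\0&f(S_1)&T^{S_1,S_2}_{f^{[1]}}(G)\\0&0&f(S_2)\end{pmatrix}.\tag{4}$$
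For bounded $\mathbf S$ this makes sense for $f\in\mathcal M_{\rm loc}$, and it extends the polynomial calculus.

Finally, for a compact interval $I$ and any function $f$, put
$$m_I(f)=\sup\Big\|\Big(\sum_jf^{[2]}(x_i,y_j,z_k)B_{ij}B'_{jk}\Big)_{i,k}\Big\|.$$
The supremum is over finite contraction matrices $B,B'$ and points of $I$ such that the sets $\{x_i\},\{y_j\},\{z_k\}$ are disjoint. The $x_i$ are distinct and so are the $z_k$, but the $y_j$ may repeat.

### Results

**Theorem A.** Bounded Itô processes form a $*$-algebra. The germs of $XX'$ are $\mathbf X^\pm\mathbf X'^\pm$.

**Theorem B.** Let $X$ be a self-adjoint Itô process and $f\in\mathcal M$. Then every $X_t$ is essentially self-adjoint, and $f(X)$ is a bounded Itô process with germs $f(\mathbf X^\pm)$. In particular, (1) holds.

Consequently, let $M$ be a symmetric quantum semimartingale that is essentially self-adjoint on the exponential domain for almost every $t$. Then $f(M)$ is a regular quantum semimartingale satisfying (1).

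The case $f(x)=e^{ipx}$ is the quantum Duhamel formula of [6].

**Theorem C.** Fix $\mathfrak h$ and $\mathsf k$. For a Borel function $f:\mathbb R\to\mathbb C$ the following are equivalent.

1. $f\in\mathcal M_{\rm loc}$.
2. $m_I(f)<\infty$ for every compact interval $I$.
3. $f(X)$ is a bounded Itô process for every bounded self-adjoint Itô process $X$.
4. $f(M)$ is a regular quantum semimartingale for every regular self-adjoint quantum semimartingale $M$.

In that case (1) holds for these processes. The class $\mathcal M_{\rm loc}$ contains the functions locally in $B^2_{\infty,1}$, and the function $x^4e^{i/x}\notin C^2$. On the other hand, $m_I(f)=\infty$ for a dense $G_\delta$ set of $f\in C^2(I)$.

**Theorem D.** Let $\mathfrak h=\mathsf k=\mathbb C$. There is an adapted process of self-adjoint contractions $E_s$ such that the gauge integral $M_t=\int_0^tE_s\,d\Lambda_s$, on the exponential domain, has deficiency indices $(\infty,0)$ for every $t>0$.

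**Ideas used from elsewhere.** Section 3 uses the boundary-value picture of quantum stochastic calculus due to Chebotarev, Belavkin and Gregoratti (see [12]). Requiring only a derivative in the future direction, as in (I3), echoes [13]. The decomposition in Section 6 is a non-adapted relative of Attal's transform [4] and of Belton's perturbation argument [8]. Weakly continuous factorizations are familiar from the first-order theory [14].

## 3. A Green identity

For a path (3), the function $\sup_t\|\xi_t(\sigma)\|$ is square integrable in $\sigma$, by Minkowski's inequality and (2). By dominated convergence, $t\mapsto\xi_t$ is therefore norm continuous. If $p(s)<s<q(s)$ are the neighbours of $s$ in a partition whose mesh tends to zero, dominated convergence also gives
$$\nabla_s\xi_{p(s)}\to\xi_s^-,\qquad\nabla_s\xi_{q(s)}\to\xi_s^+\qquad\text{in }L^2(\mathcal K_n).\tag{5}$$
In particular, the traces depend only on the function $t\mapsto\xi_t$.

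Let $\mathcal V$ be the Banach space of quadruples $j=(a,v,w,\xi)$ with $a\in L^1(\mathcal H)$, $v,w\in L^2(\mathcal K)$, and $\xi:[0,1]\to\mathcal H$ bounded and measurable. Its norm is $\|a\|_1+\|v\|_2+\|w\|_2+\sup_t\|\xi_t\|$.

Call $j$ a *jet* if, for every $n$, its $n$-th components satisfy (3) with $u=w-v$, $\xi^-=v$ and $\xi^+=w$. Let $\mathcal J$ be the space of jets and $\mathcal J_0$ the space of finite-particle jets. Each $h\in\mathcal D$ gives a constant jet $j_h=(0,\nabla h,\nabla h,h)$. Define, pointwise in time,
$$[j,j']=\langle a,\xi'\rangle+\langle\xi,a'\rangle+\langle w,w'\rangle-\langle v,v'\rangle .$$

**Lemma 1.**

(a) For $j,j'\in\mathcal J$ and all $t$,
$$\langle\xi_t,\xi_t'\rangle-\langle\xi_0,\xi_0'\rangle=\int_0^t[j,j']\,ds.\tag{6}$$

(b) If $j'\in\mathcal V$ satisfies (6) for all $j\in\mathcal J_0$ and all $t$, then $j'\in\mathcal J$. In particular $\mathcal J$ is closed.

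(c) The map $j\mapsto(\xi_0,a,w)$ is a Banach space isomorphism of $\mathcal J$ onto $\mathcal I=\mathcal H\oplus L^1(\mathcal H)\oplus L^2(\mathcal K)$. It maps $\mathcal J_0$ onto the finite-particle subspace $\mathcal I_0$.

*Proof.* (a) Take $n$-particle paths. For almost every $\sigma$, the function $t\mapsto\langle\xi_t(\sigma),\xi'_t(\sigma)\rangle$ is absolutely continuous apart from jumps at the points of $\sigma$. Write its increment as the integral of its derivative plus the sum of its jumps. Integrating over $\sigma$ and using (2) gives (6). Now sum over $n$.

(b) Testing against constant jets shows that each component of $\xi'$ is a path with data $a'$ and $u'=w'-v'$. In that component, $\xi'^--v'=\xi'^+-w'=:e$. Subtracting the hypothesis from (a) gives $\int_0^1\langle u,e\rangle\,ds=0$ for the jump function $u$ of every $n$-particle path. Since $u\in L^2(\mathcal K_n)$ is arbitrary, $e=0$.

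(c) Taking $j'=j$ in (6) gives
$$\|\xi_t\|^2+\int_0^t\|v\|^2=\|\xi_0\|^2+\int_0^t\|w\|^2+2\operatorname{Re}\int_0^t\langle a,\xi\rangle .$$
Hence $\|j\|\le C(\|\xi_0\|+\|a\|_1+\|w\|_2)$.

Given $n$-particle data $(\xi_0,a,w)$, put
$$\xi_t(\sigma)=w_s(\sigma\setminus s)+\int_s^ta_r(\sigma)\,dr,$$
where $s$ is the last point of $\sigma$ before $t$. If there is no such point, put $\xi_t(\sigma)=\xi_0(\sigma)+\int_0^ta_r(\sigma)\,dr$. Then $\sup_t\|\xi_t(\sigma)\|$ is square integrable, so by (2) the jumps belong to $L^2(\mathcal K_n)$. Thus $\xi$ is a path with $\xi^+=w$.

So $\mathcal J_0$ maps onto $\mathcal I_0$, which is dense in $\mathcal I$. The estimate finishes the proof. ∎

## 4. The product formula

Matrices $\mathbf X^\pm$ satisfying (I1) act on finite-particle elements of $\mathcal V$ by
$$\mathbb X(a,v,w,\xi)=\big(Xa+F^+w-F^-v+(H^+-H^-)\xi,\ \ Y^-v+G^-\xi,\ \ Y^+w+G^+\xi,\ \ X\xi\big).\tag{7}$$
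In the bounded case they act on all of $\mathcal V$.

Formula (7) applies $\mathbf X^+$ to the column $(a,w,\xi)$ and $\mathbf X^-$ to the column $(0,v,\xi)$, and subtracts the first entries. So products of matrices correspond to compositions of these maps.

Let $\mathbb X^\dagger$ be the map defined by $(\mathbf X^\pm)^\dagger$. Direct expansion gives $[j,\mathbb Xj']=[\mathbb X^\dagger j,j']$. Conditions (I2) and (I3) together say exactly that
$$\mathbb Xj_h\in\mathcal J\quad\text{and}\quad\mathbb X^\dagger j_h\in\mathcal J\qquad(h\in\mathcal D).\tag{8}$$

**Lemma 2.** For an Itô process, $\mathbb X\mathcal J_0\subset\mathcal J$. If it is bounded, $\mathbb X\mathcal J\subset\mathcal J$.

*Proof.* By Lemma 1(b), for the first claim it suffices to show that for $j,j'\in\mathcal J_0$,
$$\langle\xi_t,X_t\xi_t'\rangle-\langle\xi_0,X_0\xi'_0\rangle=\int_0^t[j,\mathbb Xj']\,ds.\tag{9}$$
By (8) and (6), this holds if either jet is constant.

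On an interval $[p,q]$ put $g=\xi_p$ and $h=\xi_q'$. Add the identities on $[p,q]$ for the pairs $(j,j_h)$ and $(j_g,j')$, and subtract the one for $(j_g,j_h)$. The result is
$$\langle\xi_q,X_q\xi_q'\rangle-\langle\xi_p,X_p\xi_p'\rangle=\int_p^q\big([j,\mathbb Xj']-[j-j_g,\mathbb X(j'-j_h)]\big)ds .$$
Sum over a partition of $[0,t]$ and let the mesh tend to zero. By (5), in the norm of $\mathcal V$ on $[0,t]$,
$$j-j_{\xi_{p(\cdot)}}\to(a,0,w-v,0),\qquad j'-j_{\xi'_{q(\cdot)}}\to(a',v'-w',0,0).$$
The particle numbers stay bounded, so (I1) lets us pass to the limit. The map $\mathbb X$ sends the second limit to an element of the form $(*,*,0,0)$. Its bracket with $(a,0,w-v,0)$ is zero. This proves (9).

Now let $X$ be bounded and $j'\in\mathcal J$. For $j\in\mathcal J_0$ the first claim gives $\mathbb X^\dagger j\in\mathcal J$. Identity (6) for $\mathbb X^\dagger j$ and $j'$ is (9), so Lemma 1(b) gives $\mathbb Xj'\in\mathcal J$. ∎

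**Proof of Theorem A.** The matrices $\mathbf X^\pm\mathbf X'^\pm$ satisfy (I1). By Lemma 2, $\mathbb X\mathbb X'$ and $\mathbb X'^\dagger\mathbb X^\dagger$ preserve $\mathcal J$, which gives (8). Closure under sums and adjoints is immediate. ∎

The next lemma connects our setting with the adapted one (compare [3, 6]).

**Lemma 3.** A quantum semimartingale $M$ is an Itô process with
$$\mathbf M^-=\operatorname{diag}(M,1\otimes M,M),\qquad\mathbf M^+=\mathbf M^-+\mathbf D.$$
The operator $M_t$ has the same closure on every core of $N^2$, where $N$ is the number operator. In particular, its closure on $\mathcal D$ is the closure of the Hudson–Parthasarathy integral on the exponential domain.

*Proof.* Let $h\in\mathcal H_n$ be a unit vector. The components of $M_th$ are paths with $a=Hh+F\nabla h$ and $u=Gh+E\nabla h$, and $\|a\|_1+\|u\|_2\le C\sqrt{n+1}$. By adaptedness, the coefficients at times before $s$ commute with $\nabla_s$. So (3) gives $(Mh)_s^-=(1\otimes M_s)\nabla_sh$ componentwise.

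Put $c_n=\sup_t\|M_t|_{\mathcal H_n}\|$ and $c_{-1}=0$. If $c_{n-1}<\infty$, then $\|(Mh)^-\|_2\le\sqrt n\,c_{n-1}$. Truncate $M_th$ to finitely many components, and let $y$ be the supremum over $t$ of the norm of the truncation. By (6),
$$y^2\le\|M_0\|^2+2\|a\|_1y+\|u\|_2^2+2\sqrt n\,c_{n-1}\|u\|_2 .$$
Hence $c_n^2\le C'(n+1)(1+c_{n-1})$, and by induction $c_n\le C''(n+1)$. The same argument applies to $M^*$. This proves (I1)–(I3).

It also gives $\|M_th\|\le C\|(N+1)^2h\|$ on $\mathcal D$, which proves the statement about cores. On exponential vectors, the formula defining $i_0^t$ is the first fundamental formula of [15]. ∎

**Lemma 4.** An Itô process determines $Y^\pm,F^\pm,G^\pm$ and $H^+-H^-$ almost everywhere.

*Proof.* Suppose $X=0$. By (5) and (3), a jet is determined by its last component. So $\mathbb Xj_h=0$ for $h\in\mathcal D$, and in particular $Y_s^\pm\nabla_sh+G_s^\pm h=0$.

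Take $k\in\mathcal K_n$, $J=[r,r+\varepsilon]$ and $h(\sigma)=\sum_{s\in\sigma\cap J}k(\sigma\setminus s)$. Then $\|h\|\le\sqrt{n\varepsilon}\|k\|$, and $\|\nabla_sh-k\|\le\sqrt{n\varepsilon}\|\nabla_sk\|$ for $s\in J$. Hence
$$\frac1\varepsilon\int_J\|Y_s^\pm k\|\,ds\le C_k\sqrt\varepsilon\cdot\frac1\varepsilon\int_J\big(\|\nabla_sk\|+\|G_s^\pm\|\big)ds .$$
Lebesgue differentiation and separability give $Y^\pm=0$, and then $G^\pm=0$. The adjoint process gives $F^\pm=0$. The first component of $\mathbb Xj_h=0$ then gives $H^+=H^-$. ∎

## 5. Functions of triangular matrices

Sums, products and absolutely convergent series of factorable functions are factorable, with the expected bounds. One takes direct sums and tensor products of the factorizations.

The operator integral $T_\phi$ is weakly continuous in each $S_i$ separately under strong resolvent convergence. Indeed, $\alpha(S_i),\beta(S_i),\gamma(S_i)$ stay bounded and their entries converge strongly. For operators with finite spectrum, $T_\phi$ is a finite sum involving only the values of $\phi$. Taking iterated limits shows that $T_\phi$ is independent of the factorization and linear in $\phi$. Also
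$$\|T_\phi(B,B')\|\le\|\phi\|_\otimes\|B\|\|B'\|,$$
and similarly for two variables.

The Leibniz rules for divided differences now show that $\mathcal M$ is an algebra and that
$$(fg)(\mathbf S)=f(\mathbf S)g(\mathbf S).$$
Symmetry of divided differences gives $f(\mathbf S)^\dagger=\bar f(\mathbf S^\dagger)$. For $r_\zeta(x)=(x-\zeta)^{-1}$ with $\zeta\notin\mathbb R$, we have $r_\zeta^{[1]}=-r_\zeta\otimes r_\zeta$ and $r_\zeta^{[2]}=r_\zeta^{\otimes3}$. Hence $r_\zeta(\mathbf S)=(\mathbf S-\zeta)^{-1}$.

We use the following result.

**Peller's theorem** [16, §5]. Let $g$ be bounded and belong to the homogeneous Besov space $B^k_{\infty,1}$. Then
$$g^{[k]}(x_0,\dots,x_k)=\int\prod_ig_i(x_i,\omega)\,d\nu(\omega),\qquad\int\prod_i\|g_i(\cdot,\omega)\|_\infty\,d\nu\le C_k\|g\|_{B^k_{\infty,1}},$$
with continuous factors $g_i(\cdot,\omega)$. For $S$ self-adjoint and $K$ bounded and self-adjoint, the $k$-th derivative of $s\mapsto g(S+sK)$ is $k!\,T_{g^{[k]}}(K,\dots,K)$, the integral being taken at $S+sK$.

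Thus bounded functions in $B^2_{\infty,1}$ belong to $\mathcal M$. This includes $C^{2+}$ and the space $C_b^\infty$ of functions with all derivatives bounded. We also use the standard inequality
$$\|g\|_{B^3_{\infty,1}}\le C\big(\|g''\|_\infty\|g^{(4)}\|_\infty\big)^{1/2}.$$

Smooth functions are not norm dense in $\mathcal M$, so we need a weaker approximation. Fix an even probability density $\rho\in C_c^\infty$ and put $f_\varepsilon(x)=\int\rho(t)f(x+\varepsilon t)\,dt$.

**Lemma 5.** If $f\in\mathcal M$, then $\|f_\varepsilon\|_{\mathcal M}\le\|f\|_{\mathcal M}$, and $f_\varepsilon(\mathbf S)\to f(\mathbf S)$ weakly for every $\mathbf S$ as in (4).

*Proof.* For the bound, replace $\alpha(x)$ by $\sqrt{\rho(t)}\,\alpha(x+\varepsilon t)\in L^2(dt;\ell^2)$. Do the same with $\gamma$, and let $\beta(y+\varepsilon t)$ act by multiplication.

Let $S$ be self-adjoint, $K$ bounded and self-adjoint, and $S'=S+K$. We first show that
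$$f(S')=f(S)+T_{f^{[1]}}^{S,S}(K)+T_{f^{[2]}}^{S',S,S}(K,K).\tag{10}$$
For $\chi\in C_c(\mathbb R)$,
$$\chi(S')K\chi(S)=S'\chi(S')\chi(S)-\chi(S')S\chi(S).$$
Suppose that $\phi$ and $(x-y)\phi$ are factorable. Absorb the functions of $S'$ and $S$ into the symbol and let $\chi\uparrow1$. This gives $T_\phi^{S',S,\dots}(K,\dots)=T_{(x-y)\phi}^{S',S,\dots}(1,\dots)$. For $\phi=f^{[1]}$ and $\phi=f^{[2]}$ we obtain
$$T^{S',S}_{f^{[1]}}(K)=f(S')-f(S),\qquad T^{S',S,S}_{f^{[2]}}(K,K)=T^{S',S}_{f^{[1]}}(K)-T^{S,S}_{f^{[1]}}(K),$$
and (10) follows.

Below, omitted superscripts all equal $S$. Fix vectors $g,h$ and put
$$\Psi_\varepsilon(s)=\varepsilon^{-2}\big\langle g,\big(f_\varepsilon(S+\varepsilon sK)-f_\varepsilon(S)-\varepsilon sT_{f^{[1]}}(K)\big)h\big\rangle .$$
Apply (10) to the perturbations $\varepsilon(sK+t)$ and $\varepsilon t$, and integrate against $\rho$. Since $\rho$ is even and $T_{f^{[2]}}$ is weakly continuous in its first operator, for each $s$ we get
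$$\Psi_\varepsilon(s)\to cs^2,\qquad c=\langle g,T_{f^{[2]}}(K,K)h\rangle .$$

On the other hand, $f^{[2]}$ is bounded, so $f'$ is Lipschitz. Thus $\|f_\varepsilon''\|_\infty\le C$ and $\|f_\varepsilon^{(4)}\|_\infty\le C\varepsilon^{-2}$, whence $\|f_\varepsilon\|_{B^3_{\infty,1}}\le C/\varepsilon$. By Peller's theorem, $\Psi_\varepsilon'''$ is bounded uniformly in $\varepsilon$. Hence, uniformly in $\varepsilon$,
$$\Psi_\varepsilon(s)=b_\varepsilon s+c_\varepsilon s^2+O(|s|^3),$$
where
$$b_\varepsilon=\varepsilon^{-1}\big\langle g,\big(T_{f_\varepsilon^{[1]}}(K)-T_{f^{[1]}}(K)\big)h\big\rangle,\qquad c_\varepsilon=\langle g,T_{f_\varepsilon^{[2]}}(K,K)h\rangle .$$
The odd part in $s$ shows that $b_\varepsilon$ stays bounded, so $T_{f_\varepsilon^{[1]}}(K)\to T_{f^{[1]}}(K)$ weakly. The even part gives $\limsup|c_\varepsilon-c|\le C|s|$ for every $s\neq0$, so $c_\varepsilon\to c$.

Finally take $S=S_0\oplus S_1\oplus S_2$, and let $K$ have zero diagonal blocks and upper blocks $F,G,H$. Every operator integral in (4) is a block of $T_{f^{[1]}}(K)$ or of $T_{f^{[2]}}(K,K)$. ∎

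## 6. Proof of Theorem B

**Step 1: $(\mathbb X-\zeta)\mathcal J_0$ is dense in $\mathcal J$ when $|\operatorname{Im}\zeta|$ is large.**

By Lemma 2, $\mathbb X$ maps $\mathcal J_0$ into $\mathcal J$. In the coordinates of Lemma 1(c), formula (7) reads $\mathbb X=\Delta+\Theta$ on $\mathcal I_0$, where
$$\Delta(\xi_0,a,w)=(X_0\xi_0,\ Xa,\ Y^+w),$$
$$\Theta(\xi_0,a,w)=\big(0,\ F^+w-F^-v+(H^+-H^-)\xi,\ G^+\xi\big).$$
By Lemma 1(c), $v$ and $\xi$ depend boundedly on $(\xi_0,a,w)$. So $\Theta$ is bounded on $\mathcal I$.

The operator $\Delta$ acts pointwise in time by symmetric operators. Therefore
$$\|(\Delta-\zeta)x\|\ge|\operatorname{Im}\zeta|\,\|x\|\qquad(x\in\mathcal I_0).$$

For non-real $\zeta$, the range $(\Delta-\zeta)\mathcal I_0$ is dense. To see this, suppose that an element of $\mathcal I^*=\mathcal H\oplus L^\infty(\mathcal H)\oplus L^2(\mathcal K)$ annihilates it. Test on finite-particle vectors from countable sets dense in each $n$-particle subspace, multiplied by indicators of time sets. At almost every time, the second and third components are then orthogonal to the ranges of $X_s-\zeta$ and $Y_s^+-\zeta$. The first component is orthogonal to the range of $X_0-\zeta$. All three vanish by essential self-adjointness.

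So $(\Delta-\zeta)^{-1}$ extends to an operator $Q$ on $\mathcal I$ with $\|Q\|\le|\operatorname{Im}\zeta|^{-1}$. If $|\operatorname{Im}\zeta|>\|\Theta\|$, then $1+\Theta Q$ is invertible, and
$$(\mathbb X-\zeta)\mathcal I_0=(1+\Theta Q)(\Delta-\zeta)\mathcal I_0$$
is dense.

**Step 2: resolvents.**

Fix $\zeta=\pm i\lambda$ with $\lambda>\|\Theta\|$. Approximate a constant jet by elements of $(\mathbb X-\zeta)\mathcal J_0$ and evaluate the last component at time $t$. This shows that $(X_t-\zeta)\mathcal D$ is dense. Hence every $X_t$ is essentially self-adjoint.

The resolvents of $X_s$ and $Y_s^\pm$ are measurable in $s$, because their graphs have countable dense families of measurable sections. So for $f\in\mathcal M$ the matrices $f(\mathbf X^\pm)$ satisfy (I1) and have uniformly bounded diagonals. Let $f(\mathbb X)$ be the bounded operator on $\mathcal V$ that they define by (7), and put
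$$\mathcal A=\{f\in\mathcal M:f(\mathbb X)\mathcal J\subset\mathcal J\}.$$
We have $r_\zeta(\mathbb X)(\mathbb X-\zeta)j=j$ for $j\in\mathcal J_0$. By Step 1 and the closedness of $\mathcal J$, it follows that $r_{\pm i\lambda}\in\mathcal A$.

**Step 3: $\mathcal A=\mathcal M$.**

The set $\mathcal A$ is a unital algebra. It also has the following closure property. Suppose that $f_n\in\mathcal A$ is bounded in $\mathcal M$, that $f\in\mathcal M$, and that $f_n(\mathbf S)\to f(\mathbf S)$ weakly for every $\mathbf S$. Then $f\in\mathcal A$, by dominated convergence in (6) and Lemma 1(b). We apply this three times.

* The function $\kappa(x)=(x-i\lambda)/(x+i\lambda)$ and its inverse lie in $\mathcal A$. Since $|\kappa|=1$, the Leibniz rule gives $\|\kappa^n\|_{\mathcal M}=O(1+n^2)$. Every $f\in C_c^\infty$ is a series $\sum_{n\in\mathbb Z}d_n\kappa^n$ with rapidly decreasing coefficients. So $C_c^\infty\subset\mathcal A$.
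* Take $\chi\in C_c^\infty$ with $\chi(0)=1$, and put $\chi_n=\chi(\cdot/n)$. Then $\|\chi_n^{[k]}\|_\otimes=O(n^{-k})$, so $\chi_n(\mathbf S)\to1$ strongly. Applying the closure property to $\chi_nf$ gives $C_b^\infty\subset\mathcal A$.
* For $f\in\mathcal M$ we have $f_\varepsilon\in C_b^\infty$. Lemma 5 gives $f\in\mathcal A$.

Thus $f(\mathbb X)$ and $f(\mathbb X)^\dagger=\bar f(\mathbb X)$ preserve $\mathcal J$. By (8), $f(X)$ is a bounded Itô process with germs $f(\mathbf X^\pm)$.

**Step 4: the adapted case.**

By Lemma 3, $Y^-_s=1\otimes M_s$ and $Y^+_s=1\otimes M_s+E_s$. Both are essentially self-adjoint whenever $M_s$ is. So $M$ is a self-adjoint Itô process. The entries of $f(\mathbf M^+)-f(\mathbf M^-)$ are adapted and have the required integrability. Hence $f(M)$ is a regular quantum semimartingale. ∎

## 7. Proof of Theorem C

Theorem B shows that condition 1 implies conditions 3 and 4, together with formula (1). We show that 2 implies 1, and that if 2 fails then both 3 and 4 fail.

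### Condition 2 implies condition 1

We use the finite case of a theorem of Juschenko, Todorov and Turowska [17, Theorem 3.4]. Let $\phi$ be a function on a product of three finite sets. Suppose that the supremum defining $m_I$, formed with $\phi$ and with repetitions allowed in the middle variable, is less than $C$. Then $\phi(x,y,z)=\alpha(x)^*\beta(y)\gamma(z)$ with $\|\alpha\|,\|\gamma\|\le1$ and $\|\beta\|\le C$.

Suppose that $m_I(f)<\infty$. Taking an ultraproduct, we obtain such a bounded factorization of $f^{[2]}$ on $P\times Q\times R$ for any disjoint countable sets $P,Q,R\subset I$.

*Separate continuity.* Since $f^{[2]}$ is bounded on distinct triples, $f'$ exists and is Lipschitz on $I$. So $f^{[2]}$ extends continuously to the complement of the diagonal $x=y=z$.

We claim that $\lim_{x\to b}f^{[2]}(x,b,b)$ exists for every $b\in I$. This is a version of the differentiability theorem of Johnson and Williams [18]. Suppose that there are two different cluster values, along disjoint sequences $x_n,z_m\to b$ that avoid $b$. Factor $f^{[2]}$ on $\{x_n\}\times\{b\}\times\{z_m\}$. Pass to subsequences along which $\alpha(x_n)$ and $\gamma(z_m)$ converge weakly. The two iterated limits of $f^{[2]}(x_n,b,z_m)$ are then equal. But they are the two cluster values, a contradiction.

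Hence $f^{[2]}$ has a separately continuous extension to $I^3$.

*A continuous factorization.* Take $P,Q,R$ dense in $I$, and extend the three factors in turn.

1. Compress $\beta(y)$ to an operator from the closed span of $\gamma(R)$ to the closed span of $\alpha(P)$. Both spaces are separable. By separate continuity, $\beta$ extends weakly continuously to $I$, and the factorization holds on $P\times I\times R$.
2. Project $\alpha(x)$ onto the closed span of the vectors $\beta(y)\gamma(z)$. It then extends weakly continuously to $I$, and the factorization holds on $I\times I\times R$.
3. Project $\gamma(z)$ onto the closed span of the vectors $\beta(y)^*\alpha(x)$, and extend it in the same way.

So $f^{[2]}$ is factorable on $I^3$. We may assume $0\in I$. Then $f^{[1]}(x,z)=f^{[1]}(0,z)+xf^{[2]}(x,0,z)$ is factorable on $I^2$.

*Localization.* Choose a real $\psi\in C_c^\infty$ that equals the identity on a given compact interval, and take $I\supset\psi(\mathbb R)$. The chain rules
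$$(f\circ\psi)^{[1]}(x,y)=f^{[1]}(\psi x,\psi y)\,\psi^{[1]}(x,y),$$
$$(f\circ\psi)^{[2]}(x,y,z)=f^{[2]}(\psi x,\psi y,\psi z)\,\psi^{[1]}(x,y)\,\psi^{[1]}(y,z)+f^{[1]}(\psi x,\psi z)\,\psi^{[2]}(x,y,z)$$
show that $f\circ\psi\in\mathcal M$. Hence $f\in\mathcal M_{\rm loc}$.

### If condition 2 fails, so do 3 and 4

We use the flows of Hudson and Parthasarathy [15]. Given matrices $L$ and $K=K^*$, there is an adapted unitary process $U$, driven by one noise channel, with the following property. For every matrix $b$, the process $\theta_t(b)=U_t^*(b\otimes1)U_t$ is a quantum semimartingale with initial value $b$ and
$$E=0,\qquad G=\theta([b,L]),\qquad F=\theta([L^*,b]),\qquad H=\theta(\mathcal Lb),$$
where
$$\mathcal Lb=i[K,b]+L^*bL-\tfrac12(L^*Lb+bL^*L).$$

Take data $x_i,y_j,z_k,B,B'$ as in the definition of $m_I$. We construct $L$, $K$ and a self-adjoint matrix $S$ with spectrum in $I+[-1,1]$ such that
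$$\|[S,L]\|\le\sqrt3,\qquad\mathcal LS=0,\qquad\|\mathcal Lf(S)\|\ge\Big\|\Big(\sum_jf^{[2]}(x_i,y_j,z_k)B_{ij}B'_{jk}\Big)_{i,k}\Big\|.\tag{11}$$

Let $P=\{x_i\}\cup\{z_k\}$. Define a matrix $\Phi$ by $\Phi_{j,x_i}=\overline{B_{ij}}$ and $\Phi_{j,z_k}=B'_{jk}$, so that $\|\Phi\|\le\sqrt2$. For $p\in P$ put
$$\mu_p=\sum_j\frac{|\Phi_{jp}|^2}{y_j-p}.$$
Choose $\delta_p$ with $0<|\delta_p|\le1$ and $-1\le\mu_p\delta_p\le0$, and put $\lambda_p=(-\mu_p/\delta_p)^{1/2}$.

Let $S$ have an orthonormal eigenbasis $e_p,e'_j,e''_p$, with eigenvalues $p,\ y_j,\ p+\delta_p$ respectively. Define
$$Le_p=\sum_j\frac{\Phi_{jp}}{y_j-p}\,e_j'+\lambda_pe_p'',\qquad Le_j'=Le_p''=0 .$$
Then $[S,L]e_p=\sum_j\Phi_{jp}e_j'+\delta_p\lambda_pe_p''$ and $|\delta_p\lambda_p|\le1$. This gives the first bound in (11).

We take $K$ supported on the span of the $e_p$. For any function $g$, the matrix $\mathcal Lg(S)$ is supported there too. For $p\ne q$ its $(p,q)$ entry is
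$$iK_{pq}\big(g(q)-g(p)\big)+\sum_j\frac{\overline{\Phi_{jp}}\,\Phi_{jq}}{(y_j-p)(y_j-q)}\Big(g(y_j)-\frac{g(p)+g(q)}2\Big).\tag{12}$$
For $g(x)=x$, call the sum $W_{pq}$; then $W_{qp}=\overline{W_{pq}}$. Put $K_{pq}=iW_{pq}/(q-p)$ and $K_{pp}=0$. This $K$ is Hermitian and makes (12) vanish for $g(x)=x$. The diagonal entries of $\mathcal LS$ are $\mu_p+\lambda_p^2\delta_p=0$. So $\mathcal LS=0$.

Now (12) vanishes for all affine $g$. Subtracting from $f$ its affine interpolant at $p$ and $q$ gives
$$(\mathcal Lf(S))_{pq}=\sum_j\overline{\Phi_{jp}}\,\Phi_{jq}\,f^{[2]}(p,y_j,q).$$
The block with $p=x_i$ and $q=z_k$ gives the last part of (11).

Suppose that $m_I(f)=\infty$. Choose such systems on finite-dimensional spaces $\mathfrak h_n$, with $\|\mathcal L_nf(S_n)\|\ge n$. Embed $\bigoplus_n\mathfrak h_n$ in the one-particle subspace of $\mathfrak h\otimes\Gamma(L^2([0,\frac14];\mathsf k))$, and extend operators by zero on its complement. Let $\theta^n$ be the flows started at time $\frac12$, and define
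$$M_t=\begin{cases}0,&0\le t\le\frac14,\\(4t-1)\bigoplus_nS_n,&\frac14\le t\le\frac12,\\ \bigoplus_n\theta_t^n(S_n),&\frac12\le t\le1.\end{cases}$$
By (11), $M$ is a regular self-adjoint quantum semimartingale.

Suppose that $f(M)$ is a bounded Itô process, with corner entries $H^\pm$. Restrict it to $[\frac12,1]$, and compress it to
$$\mathfrak h_n\otimes\Omega\otimes\Gamma(L^2([\tfrac12,1];\mathsf k)),$$
where $\Omega$ is the vacuum over $[\frac14,\frac12]$. The projection onto this subspace commutes with $\nabla_s$ for $s>\frac12$. So the compression is an Itô process with the compressed germs. It equals $\theta_t^n(f(S_n))$, so Lemmas 3 and 4 give
$$\|H_s^+-H_s^-\|\ge\|\theta^n_s(\mathcal L_nf(S_n))\|\ge n$$
for almost every $s>\frac12$ and every $n$. This contradicts (I1). So condition 3 fails, and by Lemma 3 so does condition 4.

### The examples

Functions locally in $B^2_{\infty,1}$ lie in $\mathcal M_{\rm loc}$ by Peller's theorem.

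Let $h(x)=e^{i/x}$. Apply the chain rules above to $e^{ix}$ and $\psi(x)=1/x$. They show that $xy\,h^{[1]}(x,y)$ and $xy^2z\,h^{[2]}(x,y,z)$ have bounded factorizations on $I\setminus\{0\}$. Writing $h_k=x^kh$, the Leibniz rule gives
$$\begin{aligned}
h_4^{[2]}(x,y,z)&=y^2h_2^{[2]}(x,y,z)+(x+y)\,h_2^{[1]}(x,z)+z^2h(z),\\
h_2^{[2]}(x,y,z)&=xz\,h^{[2]}(x,y,z)+x\,h^{[1]}(x,y)+z\,h^{[1]}(y,z)+h(y),\\
h_2^{[1]}(x,z)&=xz\,h^{[1]}(x,z)+xh(x)+zh(z).
\end{aligned}$$
So $h_4^{[2]}$ has a bounded factorization on $(I\setminus\{0\})^3$. Since $h_4$ is continuous at $0$, it follows that $m_I(h_4)<\infty$. But $h_4''(x)=-e^{i/x}+O(x)$, so $h_4\notin C^2$.

Finally, translate $I$ so that $0$ is an interior point. The functional $m_I$ is a supremum of seminorms that are continuous under pointwise convergence. For $g(x)=x|x|$ we have $g^{[2]}(x,0,0)=\operatorname{sgn}x$, so $m_I(g)=\infty$ by the claim proved above. This $g$ is a pointwise limit of a bounded sequence in $C^2(I)$. Hence $m_I$ is unbounded on the unit ball of $C^2(I)$. By the Banach–Steinhaus theorem it is infinite on a dense $G_\delta$ set. ∎

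## 8. Proof of Theorem D

Let $S$ be a closed symmetric operator with deficiency indices $(1,0)$ on a separable Hilbert space. Orthonormalize a sequence that is dense in the graph norm. This gives an orthonormal basis $e_0,e_1,\dots$ whose span is a core for $S$.

Let $S_j$ be the matrix that keeps the entries $S_{kl}$ with $\min(k,l)=j$ and is zero elsewhere. It is self-adjoint, with $\|S_j\|\le2\|Se_j\|$. On each basis vector, $S=\sum_jS_j$ is a finite sum. Choose integers $n_j\ge\max(1,\|S_j\|)$.

Put $I_j=(2^{-j-1},2^{-j}]$. Let $N_j$ be the number operator of $\Gamma(L^2(I_j))$, and choose a unit vector $\psi_j$ with $N_j\psi_j=n_j\psi_j$. Write $\Omega$ for vacuum vectors. Define an isometry from the closed span of $\{e_k:k\ge j\}$ into $\Gamma(L^2[0,2^{-j-1}])$ by
$$V_je_j=\Omega,\qquad V_je_k=\psi_{j+1}\otimes\dots\otimes\psi_k\otimes\Omega\quad(k>j).$$
For $s\in I_j$ put
$$E_s=E^{(j)}:=n_j^{-1}V_jS_jV_j^*\otimes1 .$$
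This is an adapted process of self-adjoint contractions.

In each $\Gamma(L^2(I_j))$ choose an orthonormal eigenbasis of $N_j$ that contains $\Omega$ and $\psi_j$. A *word* is a tensor product $w_0\otimes w_1\otimes\cdots$ of these basis vectors, all but finitely many of which are $\Omega$. The words form an orthonormal basis of Fock space. Their span is a core for $N^2$, and hence for $M_1$ by Lemma 3. On a word, $M_1=\sum_jN_jE^{(j)}$ is a finite sum. It annihilates the vacuum.

For a non-vacuum word, let $k$ be the last index with $w_k\ne\Omega$. Let $m$ be the last index $\le k$ with $w_m\neq\psi_m$, and put $m=-1$ if there is none. Call $r=(w_0,\dots,w_m)$ the *root* of the word. The words with root $r$ are
$$r_k=w_0\otimes\dots\otimes w_m\otimes\psi_{m+1}\otimes\dots\otimes\psi_k\otimes\Omega,\qquad k\ge k_0,$$
where $k_0=m$ if $m\ge0$ and $w_m\ne\Omega$, and $k_0=m+1$ otherwise.

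Identify $r_k$ with $e_k$. On these words, $N_jE^{(j)}$ acts as follows.

* If $j>m$, it acts as $S_j$.
* If $j=m$, it acts as $(\nu/n_m)S_m$, where $\nu$ is the particle number of $w_m$. This is zero when $w_m=\Omega$.
* If $j<m$, it acts as zero. Indeed, the part of the word after position $j$ is orthogonal to the range of $V_j$.

So the span of the words with a given root reduces the closure of $M_1$. After adding a finite-dimensional zero block, the restriction is $S$ plus a bounded self-adjoint operator. It therefore has deficiency indices $(1,0)$. There are infinitely many roots, so $M_1$ has deficiency indices $(\infty,0)$.

For $t\in I_i$, repeat the argument with the indices $j\ge i$ and with $I_i$ replaced by $I_i\cap[0,t]$. The vector $\psi_i$ does not enter $E^{(j)}$ for $j\ge i$, so it can be chosen anew in the shorter interval. Tensoring with the identity on the Fock space over $(t,1]$ leaves the indices equal to $(\infty,0)$. ∎
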